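\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

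\title{Cube complexes and the trace on the K-theory\\ of group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $T(G)\subset\R$ for the range of the canonical trace on $K_0(C^*_rG)$. Suppose that $G$ acts on a CAT(0) cube complex, and that a homomorphism $\alpha\colon G\to H$ is injective on all vertex stabilizers. We prove that
\[ T(G)\subset \Z[\tfrac12]\cdot T(H), \]
and that $T(G)\subset T(H)$ if $\ker\alpha$ has no element of order two. The complex may be infinite dimensional and locally infinite, and nothing is assumed about the Baum--Connes map of either group. For actions on trees without inversions this is a theorem of Schick, whose Fredholm module criterion we extend in the same way.

In particular, $T(\Z\wr H)=T(H)$ for every countable group $H$.
\end{abstract}

\section{Introduction}

Let $G$ be a group; throughout, the groups whose $C^*$-algebras we consider are discrete and countable. The coefficient of the neutral element defines a trace $\tr_G$ on the reduced $C^*$-algebra of $G$. We study the subgroup
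\[ T(G):=\tr_G\bigl(K_0(C^*_rG)\bigr)\subset\R . \]
If $G$ is torsion free, Atiyah's $L^2$-index theorem \cite{Atiyah} shows that $\tr_G$ is integer valued on the image of the Baum--Connes assembly map. In general, by L\"uck \cite{Lueck}, its values on this image lie in the ring obtained from $\Z$ by inverting the orders of the finite subgroups. The \emph{trace conjecture} for a torsion free group is the assertion $T(G)=\Z$. It excludes nontrivial projections in $C^*_rG$.

According to recent preprints, these restrictions do not extend to all of $K_0(C^*_rG)$. The trace conjecture fails \cite{OAI2}, irrational traces occur \cite{OAI1}, and every real number belongs to some $T(G)$ \cite{Yu}. One therefore wants bounds for $T(G)$ which do not depend on assembly. Schick \cite{Schick} found such bounds for groups acting on trees. We extend them to arbitrary CAT(0) cube complexes.

Let $B$ be a unital $C^*$-algebra with a tracial state $\tau$, and let $\cB(\cH_B)$ be the algebra of adjointable operators on the Hilbert module $\cH_B=l^2\otimes B$. A \emph{virtual representation} $\rho$ of $G$ over $(B,\tau)$ is a pair of $*$-homomorphisms $\rho_\pm\colon\C G\to\cB(\cH_B)$, not necessarily unital, such that each $\rho_+(g)-\rho_-(g)$ has finite rank in the sense of Hilbert modules. Its \emph{character} is
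\[ \chi(g):=\Tr_\tau\bigl(\rho_+(g)-\rho_-(g)\bigr),\qquad \Tr_\tau:=\Tr\otimes\tau . \]
Any homomorphism from $G$ to the unitary group of $B$ is an example, with $\rho_-=0$. For a subgroup $A\subset\R$ put $A[\frac12]:=\bigcup_n2^{-n}A$.

\begin{theorem}\label{thm:general}
Let $G$ act by cubical automorphisms on a CAT(0) cube complex $X$. Let $\rho$ be a virtual representation of $G$ over $(B,\tau)$ whose character satisfies $r:=\chi(1)\ne0$, and put $A:=\tau(K_0(B))$. Assume for every vertex $x$ that the restrictions of $\rho_\pm$ to the stabilizer $G_x$ extend to $C^*_rG_x$, and that $\chi$ vanishes on $G_x\setminus\{1\}$. Then
\[ T(G)\subset\tfrac1r\,A[\tfrac12]. \]
If moreover $\chi(g)=0$ for every $g\neq1$ which stabilizes a cube, then
\[ T(G)\subset\tfrac1r\,A . \]
\end{theorem}

The complex need not be finite dimensional or locally finite, and the action need not be proper or cocompact. Schick's criterion \cite[Theorem 1.1]{Schick} is contained in the case where $X$ is a point, see Remark \ref{rem:bisets}. For the applications we carry his terminology over to cube complexes.

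\begin{definition}
An action of $G$ on a CAT(0) cube complex is \emph{subdued} by a homomorphism $\alpha\colon G\to H$ if $\ker\alpha$ acts freely on the vertices, that is, if $\alpha$ is injective on each vertex stabilizer.
\end{definition}

\begin{example}\label{ex:subdued}
Let $H$ be any group.
\begin{enumerate}
\item Let $N$ act on a CAT(0) cube complex $X_0$, freely on the vertices, and let $Z$ be a countable $H$-set. Form the restricted product of copies of $X_0$ indexed by $Z$, in which almost all coordinates equal a fixed vertex. This is a CAT(0) cube complex, on which the wreath product $G=N\wr_ZH=(\bigoplus_ZN)\rtimes H$ acts. The projection $G\to H$ subdues the action.
\item Let $H$ act on a countable simplicial graph, and let $N$ be the right-angled Artin group or the right-angled Coxeter group of this graph. The standard Cayley graph of $N$ is the $1$-skeleton of a CAT(0) cube complex. The action of $G=N\rtimes H$ on it is subdued by the projection to $H$.
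\end{enumerate}
\end{example}

\begin{theorem}\label{thm:subdued}
If an action of $G$ on a CAT(0) cube complex is subdued by $\alpha\colon G\to H$, then
\[ T(G)\subset T(H)[\tfrac12]. \]
If in addition $\ker\alpha$ has no element of order two, then
\[ T(G)\subset T(H). \]
In particular, $T(G)=T(H)$ in Example \ref{ex:subdued} whenever $N$ is torsion free.
\end{theorem}

For an action on a tree without inversions $\ker\alpha$ is free, and we recover \cite[Theorem 1.4]{Schick}. In general all powers of $\frac12$ are needed: the group $G=\bigoplus_{\mathbb N}\Z/2$ occurs in Example \ref{ex:subdued} with $H=1$, and $T(G)=\Z[\frac12]$.

\begin{remark}
The other results in this direction that we know concern trees, or proper actions, or else assume a form of the Baum--Connes conjecture. For trees there is Pimsner's exact sequence \cite{Pimsner}. Groups with a metrically proper action on a CAT(0) cube complex are a-T-menable, and so satisfy the conjecture with coefficients by Higson and Kasparov \cite{HK}; see also \cite{BGHN}. If $\ker\alpha$ is a-T-menable and $H$ satisfies the conjecture with coefficients, then so does $G$ \cite{CE,Oyono}. The K-theory of many wreath products $N\wr H$ is computed in \cite{Li,CEKN}, under the same assumption on $H$. The extension theorem of \cite{WWZZ} concerns K-theory with real coefficients, which does not detect integrality.

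Theorem \ref{thm:subdued} requires nothing of $H$. It applies, for instance, when $H$ is one of the groups of \cite{OAI1,OAI2,Yu}.
\end{remark}

\begin{remark}
Let $H$ be a torsion free cocompact lattice in $SL_3(\R)$. Lafforgue \cite{Lafforgue} proved the Baum--Connes conjecture without coefficients for $H$, so $T(H)=\Z$. To our knowledge the version with coefficients is open. Theorem \ref{thm:subdued} nevertheless proves the trace conjecture, and hence the absence of nontrivial projections, for $\Z\wr H$ and for all other groups in Example \ref{ex:subdued} with this $H$ and torsion free $N$.

Some of these groups have no interesting action on a tree. Let $N$ be the Hantzsche--Wendt group, which acts freely on a cubical tiling of $\R^3$ and has finite abelianization. Since $H$ has property (T), and hence Serre's property (FA), a theorem of Cornulier and Kar \cite{CK} shows that $N\wr H$ has (FA). For this group, \cite[Theorem 1.4]{Schick} thus applies only to injective homomorphisms $\alpha$.
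\end{remark}

Schick's argument uses that the Julg--Valette operator of a tree \cite{JV1} commutes with each group element up to finite rank. Its analogue for cube complexes \cite{BGH} lacks this property, and we proceed differently. We lift a K-theory class to the crossed product of an infinite tensor product algebra, and represent the lift on a cube whose edges are subdivided into about $2R$ pieces. This gives two indices, one over $B$ and one over $C^*_rG$. After normalization their traces differ by an amount which tends to zero as $R$ grows. The difference is also a polynomial in $R$, so it vanishes.

Several ingredients have well known precedents. Comparing two indices by locality is the idea of \cite{Atiyah}. The lift is modelled on \cite{JV1,BGH}, with unbounded weights as in \cite{HK} to deal with infinite dimension. Tensor powers of KK-classes are used in \cite{CEKN}, following Izumi. The norm estimate in Lemma \ref{lem:norm} uses Berg's technique of gradual rotation \cite{Berg}.

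\section{The range of the trace for groups acting on cube complexes}

This section contains the proofs of both theorems. We begin by deducing the second from the first.

\begin{proof}[Proof of Theorem \ref{thm:subdued}]
Take $(B,\tau)=(C^*_rH,\tr_H)$, $\rho_+(g)=\alpha(g)$ and $\rho_-=0$. Then $\chi$ is the characteristic function of $\ker\alpha$, and $r=1$. As $\alpha$ embeds $G_x$ in $H$, it induces a map $C^*_rG_x\to C^*_rH$. So Theorem \ref{thm:general} gives the first inclusion.

If $g\in\ker\alpha$ stabilizes a cube, then $\langle g\rangle$ acts freely on the vertices of this cube, so the order of $g$ is a power of two. This gives the second inclusion. In Example \ref{ex:subdued} the group $H$ is a subgroup of $G$, whence also $T(H)\subset T(G)$.
\end{proof}

\begin{remark}\label{rem:bisets}
The data of \cite[Theorem 1.1]{Schick} are $(G,H)$-bisets $\Delta$ and $\Omega\supset\Omega'$, free over $H$, such that $\Omega\setminus\Omega'$ consists of $r$ orbits of $H$, $1\le r<\infty$, together with an $H$-bijection $\Delta\to\Omega$ which commutes with each $g\in G$ outside finitely many $H$-orbits. As in \cite[Section 2]{Schick}, the actions on $\Delta$ and $\Omega'$ define a virtual representation over $C^*_rH$ with $\chi(1)=r$. If a subgroup $K$ acts freely on $\Delta$ and $\Omega'$, then $l^2\Delta$ and $l^2\Omega'$ are multiples of $l^2K$. Hence $\rho_\pm$ extend to $C^*_rK$, and $\chi$ vanishes on $K\setminus\{1\}$ because all diagonal matrix coefficients do. Schick obtains $T(G)\subset\frac1rT(H)$ when $G$ acts freely on both sets. By Theorem \ref{thm:general} it is enough that the cube stabilizers of some action on a CAT(0) cube complex do so.
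\end{remark}

We turn to Theorem \ref{thm:general}. The first step is the usual passage from $X$ to its hyperplanes, compare \cite{Cornulier}. Fix a vertex $o$. Let $W$ be the countable $G$-set of hyperplanes which separate two points of $Go$, and put $Y:=\bigoplus_W\Z/2$. The group $Y\rtimes\Sym(W)$ acts on $Y$ by $(y\sigma)z=y+\sigma z$. We call the generator of the summand of $Y$ with index $w$ the \emph{flip at $w$}.

For $g\in G$ let $y_g\in Y$ be the characteristic function of the set of hyperplanes separating $o$ from $go$, and let $\sigma_g$ be the permutation of $W$ induced by $g$. Then $g\mapsto y_g\sigma_g$ is a homomorphism $G\to Y\rtimes\Sym(W)$. An orbit $O\subset W$ of $\langle g\rangle$ is called an \emph{odd orbit} of $g$ if $\sum_{w\in O}y_g(w)=1$ in $\Z/2$.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item A subgroup of $G$ which fixes a point of $Y$ fixes a vertex of $X$.
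\item If $g$ fixes no vertex of $X$, it has an odd orbit. If $g$ stabilizes no cube of $X$, it has an infinite odd orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
The action on $Y$ preserves the Hamming metric, and the distance from $0$ to $g\cdot0$ equals the edge distance from $o$ to $go$. So a subgroup $K$ with a finite orbit in $Y$ has a bounded orbit in the $1$-skeleton of $X$. By Gerasimov's theorem (\cite{Gerasimov}, and \cite[Theorem 7.G.1]{Cornulier} for arbitrary groups), a group with such a bounded orbit has a finite orbit of vertices. The convex hull of this orbit is a finite CAT(0) cube complex, whose circumcentre is fixed. Thus $K$ stabilizes a cube.

Suppose that $K$ fixes $z\in Y$. For each hyperplane of $X$ choose the side not containing $o$ if the hyperplane is in the support of $z$, and the side containing $o$ otherwise. This choice is $K$-invariant. It singles out a vertex of the invariant cube, which proves (1).

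The elements $z+\sigma_gz$, $z\in Y$, are exactly those whose sum over each orbit of $\langle g\rangle$ is zero. If $g$ has no odd orbit, then $y_g=z+\sigma_gz$ for some $z$, and $g$ fixes $z$. If $g$ has no infinite odd orbit, then $y_g=y'+z+\sigma_gz$ with $y'$ supported in a finite $\sigma_g$-invariant set $S$, and $g$ preserves the finite set $z+(\Z/2)^S$. This proves (2).
\end{proof}

The next definition abstracts the shift and the reflection of a subdivided edge.

\begin{definition}
A \emph{model} is a Hilbert space $\cK$ with a unit vector $\eta$, a partial isometry $v$ with kernel $\C\eta$, and a self-adjoint unitary $\theta$ with $\theta v\theta=v^*$. It has \emph{depth at least $R$} if the vectors
\[ \eta_i:=(v^*)^i\eta,\qquad \eta_i':=\theta\eta_i\qquad(0\le i\le R) \]
form an orthonormal family. A \emph{block} is a finite dimensional Hilbert space with a unitary $v$ and a self-adjoint unitary $\theta$ with $\theta v\theta=v^*$.
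\end{definition}

The direct sum of a model and a block is a model of the same depth. Let $\cI_R$ be the model with orthonormal basis $e_0,\dots,e_{2R+1}$ and
\[ \eta=e_0,\qquad ve_0=0,\qquad ve_i=e_{i-1}\ \ (i\geq1),\qquad \theta e_i=e_{2R+1-i}. \]
Let $\cM_\pm$ be the blocks $\C^2$ with $v=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\theta=\pm v$. We shall mainly use the models
\[ \cK(R,m):=\cI_R\oplus\cM_-^{\oplus m}, \]
which have depth at least $R$ and dimension $2R+2+2m$.

\begin{lemma}\label{lem:deform}
There is a block $\cM_0$ such that, for every $R$, the model $\cI_{R+1}$ can be deformed into $\cI_R\oplus\cM_0$ through models of depth at least $R$. In this deformation $v$ varies continuously, while $\eta$ and $\theta$ stay fixed.
\end{lemma}
\begin{proof}
Given $\eta$ and $\theta$, the possible $v$ correspond, by $\theta'=\theta v$, to the self-adjoint operators $\theta'$ which vanish on $\eta$ and are unitary on $\eta^\perp$. In $\cI_{R+1}$, the operator $\theta'$ exchanges $\eta'_{i-1}$ and $\eta_i$ for $1\le i\le R+1$, and fixes $\eta'_{R+1}$. On the plane spanned by $\eta'_R$ and $\eta_{R+1}$, rotate this reflection into the one which fixes $\eta_R'$ and negates $\eta_{R+1}$. The relations $v^*\eta_i=\theta'\eta_i'=\eta_{i+1}$ for $i<R$ are unaffected. At the end the vectors $\eta_i,\eta'_i$ with $i\le R$ span a copy of $\cI_R$, and $\eta_{R+1},\eta'_{R+1}$ span a block which does not depend on $R$.
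\end{proof}

\begin{definition}
Let $Q$ be the universal unital $C^*$-algebra generated by a partial isometry $v$. Let $\vartheta$ be its automorphism with $\vartheta(v)=v^*$, and put $p:=1-v^*v$ and $p':=\vartheta(p)$. Define
\[ P:=\varinjlim_{S\subset W\text{ finite}}Q^{\otimes S}, \]
using minimal tensor products and the connecting maps $a\mapsto a\otimes p\otimes\dots\otimes p$. Let $q_S\in P$ be the unit of $Q^{\otimes S}$. The flip at $w$ acts on $P$ by $\vartheta$ in the factor $w$, and $\Sym(W)$ permutes the factors. In this way $P$ is a $G$-algebra.

A \emph{monomial} is a tensor $a=\bigotimes_{w\in W}a_w$ in which each $a_w$ is a possibly empty word in $v,v^*,p,p'$, and almost all $a_w$ equal $p$. Its \emph{length} is the total number of letters $v$ and $v^*$. Let $P_0$ be the span of the monomials, and $P_0G$ the algebraic crossed product.
\end{definition}

Length is preserved by $G$ and adds under multiplication. The $*$-algebra $P_0G$ is dense in $P\rtimes_rG$, whose norm we denote by $\norm{\cdot}_r$. The projections $q_S$ form an increasing approximate unit of $P\rtimes_rG$.

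For a model $\cK$, let $\cK^{\otimes W}$ be the infinite tensor product with respect to $\eta$. Since $p$ acts on $\cK$ as the projection onto $\C\eta$, the algebra $P$ acts on $\cK^{\otimes W}$. If flips act by $\theta$ and permutations move the factors, we get a covariant representation, which we write $b\mapsto b_\cK$ for $b\in P_0G$. The projection $(q_S)_\cK$ has rank $(\dim\cK)^{\abs S}$. So if $\cK$ is finite dimensional, $P$ acts by compact operators, and we obtain a class $[\cK]\in KK^G(P,\C)$.

The following computation is the locality statement behind the theorem.

\begin{lemma}\label{lem:local}
Let $a$ be a monomial, $g\in G$, and $S\subset W$ finite.
\begin{enumerate}
\item For a finite dimensional model $\cK$ and a block $\cM$, the function $m\mapsto\Tr\bigl((q_Sag)_{\cK\oplus\cM^{\oplus m}}\bigr)$ is a polynomial of degree at most $\abs S$.
\item Assume that $a$ has length at most $R$, and let $t$ be the polynomial with $t(m)=\Tr\bigl((q_Sag)_{\cK(R,m)}\bigr)$. If $g$ fixes no vertex, then $t(\frac12)=0$. If $g$ stabilizes no cube, then $t=0$.
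\end{enumerate}
\end{lemma}
\begin{proof}
In any finite dimensional model, the operator in question is $(\bigotimes_wc_w)\sigma_g$, where $c_w=(q_Sa)_w\theta^{y_g(w)}$. Almost all $c_w$ equal $p$. Choose an orthonormal basis of the model containing $\eta$, and add the diagonal entries in the resulting basis of the tensor product. This gives
\begin{equation}\label{eq:product}
\Tr\Bigl(\bigl(\textstyle\bigotimes_wc_w\bigr)\sigma_g\Bigr)=\prod_O\Tr(c_O),
\qquad c_O:=\cdots c_w\,c_{g^{-1}w}\,c_{g^{-2}w}\cdots ,
\end{equation}
where $O$ runs through the orbits of $\langle g\rangle$ in $W$ and $w\in O$. For a finite orbit, the product $c_O$ goes once around $O$. For an infinite orbit, each of the two infinite tails of letters $p$ is replaced by one $p$. For almost all $O$ we have $c_O=p$, which has trace $1$.

In the model $\cK\oplus\cM^{\oplus m}$ each factor of \eqref{eq:product} is affine in $m$. If $O\not\subset S$, then $c_O$ contains the letter $p$, which vanishes on $\cM$, so the factor is constant. This proves (1).

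Now let $O$ be odd. Moving all letters $\theta$ to the right gives $c_O=c\theta$, where $c$ is a word in $v,v^*,p,p'$ with $l\le R$ letters $v,v^*$. Let $\delta$ be the number of letters $v^*$ minus the number of letters $v$. On $\cI_R$, the operator $c\theta$ maps $e_i$ to $0$ or to $e_{2R+1-i+\delta}$. A nonzero diagonal entry therefore requires that $l$ is odd and $i=R+\frac{1+\delta}2$. For this $i$, reading $c$ from the right describes a walk of $l$ steps from $R+\frac{1-\delta}2$ to $R+\frac{1+\delta}2$. Such a walk stays within distance $l/2$ of $R+\frac12$, so it meets neither $0$ nor $2R+1$. Since $p$ and $p'$ project onto $\C e_0$ and $\C e_{2R+1}$, the trace of $c\theta$ on $\cI_R$ is
\[ \varepsilon:=\begin{cases}1&\text{if $l$ is odd and $c$ contains neither $p$ nor $p'$,}\\0&\text{otherwise.}\end{cases} \]
On $\cM_-$ we have $p=p'=0$ and $v=v^*=-\theta$, so the trace of $c\theta$ there is $-2\varepsilon$. An odd orbit thus contributes the factor $(1-2m)\varepsilon$ to $t(m)$, and $\varepsilon=0$ if the orbit is infinite. Now (2) follows from Lemma \ref{lem:geometry}.
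\end{proof}

Given a virtual representation $\rho$ and $b=\sum_gb_gg\in M_n(P_0G)$, put
\[ b_\cK^\pm:=\sum_g(b_gg)_\cK\otimes\rho_\pm(g). \]
The maps $b\mapsto b^\pm_\cK$ are $*$-homomorphisms. They need not be continuous for the reduced norm, but they become so asymptotically.

\begin{lemma}\label{lem:norm}
Assume that $\rho_\pm$ extend to $C^*_rG_x$ for every vertex $x$. For each $b\in M_n(P_0G)$ there is a constant $C$ such that
\[ \norm{b^\pm_\cK}\le\norm b_r+C/R \]
for all $R\ge1$ and all models $\cK$ of depth at least $R$.
\end{lemma}
\begin{proof}
Since $v$ is a partial isometry, the depth condition gives $v\eta_i=\eta_{i-1}$ and $v^*\eta_i'=\eta'_{i-1}$ for $1\le i\le R$. Also $v\eta'_i=\eta'_{i+1}$ for $0\le i<R$, and $v$ maps $\eta_0^\perp$ isometrically onto $(\eta_0')^\perp$.

We define a new model $\hat\cK=\cK^0\oplus\cK^*\oplus\cK^1$ with partial isometry $\hat v$. The space $\cK^0$ has an orthonormal basis $(\zeta_i)_{i\ge0}$ with $\hat v^*\zeta_i=\zeta_{i+1}$ and $\hat v\zeta_0=0$. The space $\cK^1$ has the orthonormal basis $\zeta'_i=\theta\zeta_i$, with $\hat v\zeta'_i=\zeta'_{i+1}$. The space $\cK^*$ is obtained from $\cK$ by adding orthonormal vectors $\eta_i$ and $\eta_i'=\theta\eta_i$ for $i<0$. On it we set
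\[ \hat v=v\ \text{ on }\cK\ominus\C\eta_0,\qquad \hat v\eta_i=\eta_{i-1}\ \ (i\le0),\qquad \hat v\eta'_i=\eta'_{i+1}\ \ (i<0), \]
which defines a unitary. The distinguished vector of $\hat\cK$ is $\zeta_0$. The algebra $Q$ preserves the three summands, while $\theta$ preserves $\cK^*$ and exchanges $\cK^0$ with $\cK^1$.

We claim that $\norm{b^\pm_{\hat\cK}}\le\norm b_r$. Represent $\cB(\cH_B)$ faithfully on a Hilbert space and restrict to the range of $\rho_\pm(1)$. Then $\rho_\pm$ becomes a unitary representation $\varrho$ on a Hilbert space $\cH_\varrho$. We have
\[ \hat\cK^{\otimes W}=\bigoplus_\gamma\cH_\gamma,\qquad \cH_\gamma:=\bigotimes_w\cK^{\gamma(w)}, \]
where $\gamma$ runs through the maps $W\to\{0,*,1\}$ which are almost everywhere $0$. The algebra $P$ preserves each $\cH_\gamma$, and $G$ permutes them. So the covariant representation on $\hat\cK^{\otimes W}\otimes\cH_\varrho$ is a sum of representations induced from the covariant representations of $(P,G_\gamma)$ on $\cH_\gamma\otimes\cH_\varrho$.

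The stabilizer $G_\gamma$ preserves the finite set of those $z\in Y$ which agree with $\gamma$ outside $\gamma^{-1}(*)$. By Lemma \ref{lem:geometry}, a subgroup $K$ of finite index in $G_\gamma$ fixes a vertex. Hence $\varrho|_K$ is weakly contained in the regular representation. The same follows for $\varrho|_{G_\gamma}$, which is contained in the representation induced from $\varrho|_K$. By Fell's absorption principle, the representation on $\cH_\gamma\otimes\cH_\varrho$ therefore factors through $P\rtimes_rG_\gamma$. Induction of covariant representations preserves weak containment and takes regular representations to regular ones \cite{Green}. This proves the claim.

Put $t_i=\pi i/2R$, and define an isometry $V\colon\cK\to\hat\cK$ by
\[ V\eta_i=\cos(t_i)\zeta_i+\sin(t_i)\eta_i,\qquad V\eta'_i=\cos(t_i)\zeta'_i+\sin(t_i)\eta'_i\qquad(0\le i\le R), \]
and by the inclusion $\cK\subset\cK^*$ on the orthogonal complement of these vectors. Then $V\eta=\zeta_0$, and $V$ intertwines $\theta$, $p$ and $p'$ exactly. The operator $\hat vV-Vv$ maps $\eta_1,\dots,\eta_R,\eta'_0,\dots,\eta'_{R-1}$ to mutually orthogonal vectors of norm at most $\pi/2R$, and it vanishes on their orthogonal complement. So its norm is at most $2/R$. Conjugation with $\theta$ gives the same bound for $\hat v^*V-Vv^*$.

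It follows that $V^{\otimes W}$ is a $G$-equivariant isometry with
\[ \norm{a_{\hat\cK}V^{\otimes W}-V^{\otimes W}a_\cK}\le 2l/R \]
for each monomial $a$ of length $l$. Therefore $\norm{b^\pm_\cK}\le\norm{b^\pm_{\hat\cK}}+C/R$, with $C$ depending only on $b$.
\end{proof}

Next we construct the class which lifts $K_0(C^*_rG)$ to $K_0(P\rtimes_rG)$. It is essential that a single class works for all $R$. We use equivariant KK-theory as in \cite{Kasparov}.

\begin{lemma}\label{lem:lift}
There is a class $\beta\in KK^G(\C,P)$ such that $\beta\otimes_P[\cK]=1\in KK^G(\C,\C)$ for every finite dimensional model $\cK$ with
\begin{equation}\label{eq:euler}
\Tr(\theta)+\Tr(\theta v)=1.
\end{equation}
\end{lemma}
\begin{proof}
Consider the graded Hilbert $Q$-module $E=Q\oplus(1-p)Q$, with even first and odd second summand. Put
\[ \xi:=(p,0),\qquad D(a,a'):=(a',(1-p)a),\qquad \vartheta_E(a,a'):=(\vartheta(a),-v^*\vartheta(a')). \]
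From $v^*v=1-p$ and $vv^*=\vartheta(1-p)$ one sees that $\vartheta_E$ is an involution which makes $E$ a $\Z/2$-equivariant Hilbert module. The operator $D$ is odd and self-adjoint, and $1-D^2$ is the projection onto $\xi Q$.

We have $\langle\xi,\xi\rangle=p$ and $\xi p=\xi$. So the graded tensor products $E^{\otimes S}$, connected by tensoring with $\xi$, complete to a countably generated graded Hilbert $P$-module $\cE$. Flips act on it by $\vartheta_E$, and permutations act with the usual signs for graded tensor products. Let $D_w$ be the operator $D$ in the factor $w$, again with the usual signs. Then $D_w$ and $D_{w'}$ anticommute for $w\ne w'$, and $\sigma D_w\sigma^{-1}=D_{\sigma w}$.

For finite $J\subset W$, let $\cE_J$ be the closed span of the tensors whose factors lie in $D^2E$ for $w\in J$ and in $\xi Q$ for $w\notin J$. Then $\cE=\bigoplus_J\cE_J$. Each $\cE_J$ is a sum of $2^{\abs J}$ copies of $eP$, where $e=(1-p)^{\otimes J}\in Q^{\otimes J}\subset P$. Hence the projection onto $\cE_J$ is compact. On $\cE_J$ we have $D_w^2=1$ for $w\in J$ and $D_w=0$ otherwise. For $c\colon W\to\R$ put $\norm c_J^2:=\sum_{w\in J}c(w)^2$, and define an odd self-adjoint contraction $F_c$ by
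\[ F_c|_{\cE_J}:=(1+\norm c_J^2)^{-1/2}\sum_{w\in J}c(w)D_w . \]

Choose a proper length function $\abs\cdot$ on $G$ and representatives $w_1,w_2,\dots$ of the $G$-orbits in $W$. For $w\in Gw_i$ set
\[ c(w):=i+\min\{\abs g: gw_i=w\}. \]
Then $c$ is proper, and $c\circ\sigma_g-c$ is bounded for each $g$. For any $M$, the function $c^2-M$ is proper and has only finitely many negative values, so $\norm c_J^2\ge M\abs J$ for all but finitely many $J$. In particular $1-F_c^2$, which equals $(1+\norm c_J^2)^{-1}$ on $\cE_J$, is compact. If $c'-c$ is bounded, then the Clifford relations and the inequality $\bigl\lVert x/\norm x-x'/\norm{x'}\bigr\rVert\le2\norm{x-x'}/\norm x$, for $x=(1,c|_J)$ and $x'=(1,c'|_J)$, give
\[ \norm{(F_c-F_{c'})|_{\cE_J}}\le\frac{2\norm{c-c'}_\infty\abs J^{1/2}}{(1+\norm c_J^2)^{1/2}} . \]
So $F_c-F_{c'}$ is compact.

We use this twice. First, $\sigma_gF_c\sigma_g^{-1}=F_{c\circ\sigma_g^{-1}}$ is a compact perturbation of $F_c$. Second, let $c'$ arise from $c$ by changing the value at $w$ to $0$. For $w\notin J$, the flip at $w$ preserves $\cE_J\oplus\cE_{J\cup\{w\}}$, where $F_{c'}$ is a linear combination of the $D_{w'}$ with $w'\in J$. So this flip commutes with $F_{c'}$, and it fixes $F_c$ up to compact operators. Hence $gF_cg^{-1}-F_c$ is compact for all $g\in G$. We set $\beta:=[\cE,F_c]$.

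Let $\cK$ be a finite dimensional model, and put $\theta':=\theta v=v^*\theta$. As $P$ acts on $\cK^{\otimes W}$ by compact operators, $\beta\otimes_P[\cK]$ is represented by $F_c\otimes1$ on
\[ \cE\otimes_P\cK^{\otimes W}=\cL^{\otimes W},\qquad \cL:=E\otimes_Q\cK=\cK\oplus\eta^\perp . \]
This is the construction above, carried out for the graded Hilbert space $\cL$ with the vector $(\eta,0)$, the operator $D\otimes1$ and the involution $\theta\oplus(-\theta')$. We keep the notation $D_w$, $F_c$, and write $\cL_J$ for the summands.

By \eqref{eq:euler}, the self-adjoint unitaries $\theta$ and $p-\theta'$ of $\cK$ have the same trace. So they are joined by a path $\theta_t$, $0\le t\le1$, of self-adjoint unitaries. Let the flips act by $\theta_t\oplus(-\theta')$. Each $g$ then acts on $\cL^{\otimes W}$ by a norm continuous path of unitaries. These commute with $F_c$ modulo compact operators, since the argument above applies to any even unitary involution. We thus have a homotopy of equivariant Kasparov modules.

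At $t=1$ the involution fixes $(\eta,0)$ and commutes with $D\otimes1$. So the even line $\cL_\emptyset$, on which $F_c=0$, splits off with trivial $G$-action and represents $1$. On its complement define
\[ F'|_{\cL_J}:=\abs J^{-1/2}\sum_{w\in J}D_w. \]
This is a $G$-invariant odd self-adjoint unitary, and $Z:=F_cF'+F'F_c\ge0$ because $c\ge0$. The standard operator homotopy
\[ (1+Z\sin s\cos s)^{-1/2}(F_c\cos s+F'\sin s),\qquad0\le s\le\pi/2, \]
(compare \cite[17.2.7]{Blackadar}) joins $F_c$ to $F'$ through operators which are $G$-invariant modulo compact operators. So the complement represents $0$.
\end{proof}

To define indices over $B$ we need a standard fact, which for $B=C^*_rH$ is \cite[Lemma 2.9]{Schick}. The GNS representation $\pi_\tau$ maps $\cB(\cH_B)$ to the von Neumann algebra $\cB(l^2)\bar\otimes\pi_\tau(B)''$, with semifinite trace $\Tr_\tau$ and trace norm $\norm\cdot_1$. Let $\cJ$ be the ideal of compact operators on $\cH_B$ with finite trace norm. It contains the operators of finite rank. Two projections $e_\pm$ with compact difference define a class $[e_+,e_-]\in K_0(B)$, which is constant along norm continuous paths of such pairs, and
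\begin{equation}\label{eq:index}
\Tr_\tau(e_+-e_-)=\tau([e_+,e_-])\qquad\text{if }e_+-e_-\in\cJ .
\end{equation}
Indeed, $\cJ$ is a dense Banach ideal in the compact operators, so $K_0(\cJ)=K_0(B)$. The pairs $(a,a')$ of operators with $a-a'\in\cJ$ form a split extension with ideal $\cJ$, which carries the trace $\Tr_\tau(a-a')$. Applying this trace to $[e_+,e_-]=[(e_+,e_-)]-[(e_-,e_-)]$ gives \eqref{eq:index}.

Let $h$ be the characteristic function of $(\frac12,\infty)$. For real $t$ with $\abs{t^2-t}\le\frac18$ we have $h(t)=\frac12+(t-\frac12)(1+4(t^2-t))^{-1/2}$. On this set $h$ is therefore the uniform limit of the polynomials
\[ f_d(t):=t+(t-\tfrac12)\sum_{i=1}^d\binom{-1/2}{i}\bigl(4(t^2-t)\bigr)^i, \]
which have degree $2d+1$ and no constant term.

Fix a finite set $S\subset W$, put $k:=\abs S$, and fix a self-adjoint $b\in M_n(q_S(P_0G)q_S)$. Choose $l\ge1$ such that $b$ involves only monomials of length at most $l$, and put $R_d:=(2d+1)l$. Write the sum of the diagonal entries of $f_d(b)$ as a finite sum $\sum_ga_{d,g}\,g$. Then $a_{d,g}=q_Sa_{d,g}$ is a linear combination of monomials of length at most $R_d$. By Lemma \ref{lem:local},
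\[ t_{d,g}(m):=\Tr\bigl((a_{d,g}\,g)_{\cK(R_d,m)}\bigr) \]
is a polynomial in $m$ of degree at most $k$, and
\begin{equation}\label{eq:vanish}
t_{d,g}(\tfrac12)=0\ \text{ if $g$ fixes no vertex},\qquad t_{d,g}=0\ \text{ if $g$ stabilizes no cube}.
\end{equation}
These polynomials do not involve any virtual representation.

\begin{lemma}\label{lem:index}
Let $\rho$ be a virtual representation over $(B,\tau)$ with character $\chi$. Suppose that there is $R_0$ such that
\begin{equation}\label{eq:gap}
\norm{(b^2-b)^\pm_\cK}\le\tfrac18
\end{equation}
for all finite dimensional models $\cK$ of depth at least $R_0$. Then, for these models,
\[ s_\rho(b;\cK):=\Tr_\tau\bigl(h(b^+_\cK)-h(b^-_\cK)\bigr) \]
is defined and belongs to $\tau(K_0(B))$. Write $s_\rho(b;R,m):=s_\rho(b;\cK(R,m))$. For each fixed $m$:
\begin{enumerate}
\item $s_\rho(b;R_d,m)-\sum_g\chi(g)\,t_{d,g}(m)\to0$ as $d\to\infty$;
\item $s_\rho(b;R,m)$ is a polynomial in $R$ for $R\ge R_0$.
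\end{enumerate}
\end{lemma}
\begin{proof}
The operators $b^\pm_\cK$ are matrices of size $n(\dim\cK)^k$ over $\cB(\cH_B)$. Their difference is $\sum_g(b_gg)_\cK\otimes(\rho_+(g)-\rho_-(g))$, and $(b_gg)_\cK$ has norm at most $\norm{b_g}$. So the difference has entries in $\cJ$, and
\[ \delta:=\norm{b^+_\cK-b^-_\cK}_1\le C(\dim\cK)^k \]
with $C$ independent of $\cK$. Put $u_\pm:=b^\pm_\cK-\frac12$ and $z_\pm:=4u_\pm^2-1$. By \eqref{eq:gap} we have $\norm{z_\pm}\le\frac12$ and $\norm{u_\pm}\le1$, whence $\norm{z_+-z_-}_1\le8\delta$. Telescoping gives
\[ \norm{u_+z_+^i-u_-z_-^i}_1\le(1+16i)2^{-i}\delta . \]
The binomial coefficients in $f_d$ have absolute value at most $1$. Hence $f_d(b^+_\cK)-f_d(b^-_\cK)$ converges to $h(b^+_\cK)-h(b^-_\cK)$ both in norm and in trace norm. The limit thus has entries in $\cJ$, and \eqref{eq:index} shows that $s_\rho(b;\cK)\in\tau(K_0(B))$.

Since $f_d(0)=0$, we have $f_d(b^\pm_\cK)=f_d(b)^\pm_\cK$. Taking traces and summing the tail of the series yields
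\begin{equation}\label{eq:approx}
\Bigl|s_\rho(b;\cK)-\sum_g\chi(g)\Tr\bigl((a_{d,g}\,g)_\cK\bigr)\Bigr|\le C'd\,2^{-d}(\dim\cK)^k
\end{equation}
for $d\geq1$, with $C'$ independent of $d$ and $\cK$. The dimension of $\cK(R_d,m)$ grows linearly in $d$, so (1) follows.

Add any block to the deformation of Lemma \ref{lem:deform}, with $R\ge R_0$. Along it the operators $b^\pm_\cK$ vary continuously in norm, and \eqref{eq:gap} remains valid. So the projections $h(b^\pm_\cK)$ vary continuously, and $s_\rho(b;\cK)$ is constant by \eqref{eq:index}. By induction,
\[ s_\rho(b;R,m)=s_\rho\bigl(b;\cK(R_0,m)\oplus\cM_0^{\oplus(R-R_0)}\bigr). \]
By \eqref{eq:approx} and Lemma \ref{lem:local}(1), the right hand side is the pointwise limit, as $d\to\infty$, of polynomials in $R$ of degree at most $k$. It is therefore such a polynomial itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
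Let $\kappa\in K_0(C^*_rG)$. Kasparov's descent $j_r$ to reduced crossed products preserves products and units \cite[3.11]{Kasparov}. Put
\[ \tilde\kappa:=\kappa\otimes_{C^*_rG} j_r(\beta)\in K_0(P\rtimes_rG). \]
The algebra $P\rtimes_rG$ is the inductive limit of its unital corners $q_S(P\rtimes_rG)q_S$, in which $q_S(P_0G)q_S$ is dense. So there are $S$, $n$ and self-adjoint $b_1,b_2\in M_n(q_S(P_0G)q_S)$ with
\[ \norm{b_i^2-b_i}_r<\tfrac18,\qquad\tilde\kappa=[h(b_1)]-[h(b_2)]. \]
Besides $\rho$, consider the virtual representation $\lambda$ over $(C^*_rG,\tr_G)$ with $\lambda_+(g)=g$ and $\lambda_-=0$. Its character is the characteristic function of $\{1\}$. By Lemma \ref{lem:norm} there is $R_0$ such that \eqref{eq:gap} holds for $b_1$ and $b_2$, both with $\rho$ and with $\lambda$.

We first show that
\begin{equation}\label{eq:lambda}
\tr_G(\kappa)=s_\lambda(b_1;R,m)-s_\lambda(b_2;R,m)\qquad\text{for $R\ge R_0$ and even $m$.}
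\end{equation}
For a finite dimensional model $\cK$, the class $j_r[\cK]$ is given by the $*$-homomorphism
\[ \Phi_\cK\colon P\rtimes_rG\to\mathbb K(\cK^{\otimes W})\otimes C^*_rG,\qquad ag\mapsto(ag)_\cK\otimes g. \]
If $\cK$ has depth at least $R_0$, then $s_\lambda(b_i;\cK)=(\Tr\otimes\tr_G)\Phi_\cK(h(b_i))$. If it also satisfies \eqref{eq:euler}, then $\tilde\kappa\otimes j_r[\cK]=\kappa$ by Lemma \ref{lem:lift}, and so $\tr_G(\kappa)=s_\lambda(b_1;\cK)-s_\lambda(b_2;\cK)$. This applies to
\[ \cK=\cI_R\oplus(\cM_+\oplus\cM_-)^{\oplus m/2}, \]
where $\Tr(\theta)=0$ and $\Tr(\theta v)=1$. But on the corner, $(\Tr\otimes\tr_G)\Phi_\cK$ sees only the coefficient of $1\in G$. It therefore depends only on the representation of $P$, and not on $\theta$. As the displayed model differs from $\cK(R,m)$ only in $\theta$, we obtain \eqref{eq:lambda}.

Put $k=\abs S$. We choose numbers $\mu_0,\dots,\mu_k$ with sum $1$ as follows. For the second assertion of the theorem, take $\mu_0=1$ and all other $\mu_j=0$. For the first, apply Newton's interpolation formula to $j\mapsto t(2j)$ at $j=\frac14$. For every polynomial $t$ of degree at most $k$ it gives
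\[ t(\tfrac12)=\sum_{i=0}^k\binom{1/4}{i}\sum_{j=0}^i(-1)^{i-j}\binom ij\,t(2j)=:\sum_{j=0}^k\mu_j\,t(2j). \]
Here $\mu_j\in\Z[\frac12]$, because $\frac14$, and with it $\binom{1/4}i$, is an $\ell$-adic integer for each odd prime $\ell$.

Let $b$ be $b_1$ or $b_2$. In both cases, \eqref{eq:vanish} and the hypothesis on $\chi$ show that
\[ \chi(g)\sum_j\mu_j\,t_{d,g}(2j)=0\qquad\text{for all $g\ne1$ and all $d$.} \]
The terms with $g=1$ for $\rho$ are $r$ times those for $\lambda$. By Lemma \ref{lem:index}(1), the function
\[ R\longmapsto\sum_j\mu_j\bigl(s_\rho(b;R,2j)-r\,s_\lambda(b;R,2j)\bigr) \]
therefore tends to zero along the sequence $R_d$. By Lemma \ref{lem:index}(2) it is a polynomial for $R\ge R_0$, so it vanishes there. Together with \eqref{eq:lambda} this gives
\[ r\,\tr_G(\kappa)=\sum_{j=0}^k\mu_j\bigl(s_\rho(b_1;R_0,2j)-s_\rho(b_2;R_0,2j)\bigr). \]
Every value of $s_\rho$ lies in $A$. The right hand side thus belongs to $A[\frac12]$ under the first hypothesis, and to $A$ under the second.
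\end{proof}

\section{Final remarks}

For the full $C^*$-algebra no norm estimate is needed, and the argument compares arbitrary traces. The result is a cubical relative of the Selberg principle, which Julg and Valette \cite{JV2} studied for trees.

\begin{proposition}
Let $G$ act on a CAT(0) cube complex. If two tracial states on $C^*_{\max}G$ agree on all group elements which stabilize a cube, then they agree on $K_0(C^*_{\max}G)$.
\end{proposition}
\begin{proof}
Given $\kappa\in K_0(C^*_{\max}G)$, choose $b_1,b_2$ as in the last proof, using descent to full crossed products. For a tracial state $\tau$, let $\rho$ be the virtual representation over $(C^*_{\max}G,\tau)$ with $\rho_+(g)=g$ and $\rho_-=0$. The map $b\mapsto b^+_\cK$ extends to the full crossed product and represents the descent of $[\cK]$. So \eqref{eq:gap} holds for all finite dimensional models, and Lemma \ref{lem:lift} gives $\tau(\kappa)=s_\rho(b_1;R,0)-s_\rho(b_2;R,0)$ for all $R$. Use a common length bound $l$ for $b_1$ and $b_2$, take $R=R_d$, and let $d\to\infty$. By Lemma \ref{lem:index}(1) and \eqref{eq:vanish}, the limit depends only on the values of $\tau$ on elements which stabilize a cube.
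\end{proof}

Some geometric hypothesis is needed in Theorem \ref{thm:subdued}. Every group acts freely on a contractible complex, so the same statement for arbitrary contractible complexes would, with $H=1$, contradict \cite{OAI2}. We do not know whether the inclusion $T(G)\subset T(H)$, for torsion free $\ker\alpha$, holds for actions on other CAT(0) complexes such as Euclidean buildings. Our proof depends on the hyperplanes, which index the factors of $P$.

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem{Berg} I.~D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. 21 (1974), 377--383.

\bibitem{Blackadar} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BGH} J. Brodzki, E. Guentner and N. Higson, \emph{A differential complex for CAT(0) cubical spaces}, arXiv:1610.05069.

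\bibitem{BGHN} J. Brodzki, E. Guentner, N. Higson and S. Nishikawa, \emph{On the Baum--Connes conjecture for groups acting on CAT(0)-cubical spaces}, arXiv:1908.10485.

\bibitem{CE} J. Chabert and S. Echterhoff, \emph{Permanence properties of the Baum--Connes conjecture}, Doc. Math. 6 (2001), 127--183.

\bibitem{CEKN} S. Chakraborty, S. Echterhoff, J. Kranz and S. Nishikawa, \emph{K-theory of non-commutative Bernoulli shifts}, arXiv:2210.09209.

\bibitem{Cornulier} Y. Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem{CK} Y. Cornulier and A. Kar, \emph{On property (FA) for wreath products}, arXiv:1004.2582.

\bibitem{Gerasimov} V. Gerasimov, \emph{Fixed-point-free actions on cubings}, Siberian Adv. Math. 8 (1998), 36--58.

\bibitem{Green} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. 140 (1978), 191--250.

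\bibitem{HK} N. Higson and G. Kasparov, \emph{E-theory and KK-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem{JV1} P. Julg and A. Valette, \emph{K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. 58 (1984), 194--215.

\bibitem{JV2} P. Julg and A. Valette, \emph{Twisted coboundary operator on a tree and the Selberg principle}, J. Operator Theory 16 (1986), 285--304.

\bibitem{Kasparov} G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

\bibitem{Lafforgue} V. Lafforgue, \emph{K-th\'eorie bivariante pour les alg\`ebres de Banach et conjecture de Baum--Connes}, Invent. Math. 149 (2002), 1--95.

\bibitem{Li} X. Li, \emph{K-theory for generalized lamplighter groups}, Proc. Amer. Math. Soc. 147 (2019), 4371--4378.

\bibitem{Lueck} W. L\"uck, \emph{The relation between the Baum--Connes conjecture and the trace conjecture}, Invent. Math. 149 (2002), 123--152.

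\bibitem{OAI1} OpenAI, \emph{An irrational-trace counterexample to reduced Baum--Connes}, preprint, September 2026, github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{A torsion-free counterexample to the Kadison--Kaplansky projection conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Oyono} H. Oyono-Oyono, \emph{Baum--Connes conjecture and extensions}, J. Reine Angew. Math. 532 (2001), 133--149.

\bibitem{Pimsner} M. Pimsner, \emph{KK-groups of crossed products by groups acting on trees}, Invent. Math. 86 (1986), 603--634.

\bibitem{Schick} T. Schick, \emph{The trace on the K-theory of group $C^*$-algebras}, Duke Math. J. 107 (2001), 1--14; arXiv:math/9907121.

\bibitem{WWZZ} H. Wang, Y. Wang, J. Zhang and D. Zhou, \emph{The $\tau$-Baum--Connes conjecture for group extensions}, arXiv:2612.16846.

\bibitem{Yu} G. Yu, \emph{Projections in reduced group $C^*$-algebras with prescribed trace values in $(0,1)$}, arXiv:2610.35674.

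\end{thebibliography}

\end{document}
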